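\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[top=22mm, bottom=22mm, left=25mm, right=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inn}{int}

\begin{document}
\title{{\bf Completely Li--Yorke chaotic diffeomorphisms\\ with arbitrary finite entropy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

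\begin{abstract}
A homeomorphism of a compact metric space is completely Li--Yorke chaotic if any two distinct points form a Li--Yorke pair for it or for its inverse. Lin and Ye showed that such a homeomorphism can have positive entropy. We prove that a closed connected manifold carries a completely Li--Yorke chaotic $C^\infty$ diffeomorphism with positive entropy if and only if its dimension is at least three.

More precisely, given such a manifold and any non-periodic ergodic system with finite entropy, we construct a completely Li--Yorke chaotic $C^\infty$ diffeomorphism whose only ergodic measures are the Dirac measure at its fixed point and a copy of the given system.
\end{abstract}

\section{Introduction}
By a \emph{topological dynamical system} (t.d.s.) $(X,T)$ we mean a homeomorphism $T$ of a compact metric space $X$. A pair of points is \emph{proper} if the two points differ. An \emph{ergodic system} $(\Omega,\nu,T)$ is an invertible ergodic measure-preserving transformation of a Lebesgue probability space; it is \emph{non-periodic} if $\nu$ has no atom. Smooth always means $C^\infty$. We first present the results and then outline the construction.

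\subsection{Main results}

Following Li and Yorke \cite{LY75}, a pair $(x,y)$ in a t.d.s. $(X,T)$ is \emph{positively scrambled} if
\[
\liminf_{n\to+\infty}\dist(T^nx,T^ny)=0\quad\text{and}\quad\limsup_{n\to+\infty}\dist(T^nx,T^ny)>0,
\]
and \emph{negatively scrambled} if this holds for $T^{-1}$. Huang and Ye \cite{HY01} found compact systems in which all proper pairs are positively scrambled, and Boro\'nski, Kupka and Oprocha \cite{BKO19} found a topologically mixing one. Every system of this kind has zero entropy, because positive entropy produces proper positively asymptotic pairs by a theorem of Blanchard, Host and Ruette \cite{BHR02}.

The situation changes when both time directions are allowed. Call $(X,T)$ \emph{completely Li--Yorke chaotic} if every proper pair is positively or negatively scrambled. Li and Ye \cite[Problem 1]{LiYe} asked whether this still forces zero entropy, and Lin and Ye \cite{LinYe} proved that it does not. They start from a system of positive entropy with no proper two-sided asymptotic pair, such as the one of Lind and Schmidt \cite{LS99}, and build their example inside the shift space over it. The entropy of the example is estimated from below.

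This leaves three natural questions. Can such a system live on a manifold? Can it be smooth? Which measure-preserving systems can it carry? We answer them together.

\begin{theorem}\label{t:main}
Let $M$ be a closed connected smooth manifold of dimension $d\ge3$, and let $(\Omega,\nu,T)$ be a non-periodic ergodic system with finite entropy. There is a $C^\infty$ diffeomorphism $f$ of $M$, isotopic to the identity, such that
\begin{itemize}
\item[(i)] $(M,f)$ is completely Li--Yorke chaotic;
\item[(ii)] $f$ has exactly two ergodic invariant probability measures, namely the Dirac measure $\delta_p$ at a fixed point $p$ and a measure $\mu$ such that $(M,\mu,f)$ is isomorphic to $(\Omega,\nu,T)$.
\end{itemize}
In particular, $h_{\rm top}(M,f)=h_\nu(T)$.
\end{theorem}

A completely Li--Yorke chaotic system has a fixed point and no other periodic point \cite[Section 2.3]{LinYe}. So $\delta_p$ is unavoidable, and no periodic ergodic system with more than one point can occur. Infinite entropy cannot occur for a diffeomorphism \cite{Ku65}. The dimension is optimal as well. Circle homeomorphisms have zero entropy, and by Katok's theorem \cite{Ka80} a $C^2$ diffeomorphism of a closed surface with positive entropy has infinitely many periodic points. This gives the following classification.

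\begin{corollary}
A closed connected smooth manifold carries a completely Li--Yorke chaotic $C^\infty$ diffeomorphism with positive entropy if and only if its dimension is at least three. In that case the entropies of its completely Li--Yorke chaotic $C^\infty$ diffeomorphisms fill $[0,\infty)$.
\end{corollary}

On the way we obtain transitive expansive examples. Lian, Shao and Ye \cite{LSY} showed that every non-periodic ergodic system has a weakly mixing proximal model. The next result replaces weak mixing by the absence of two-sided asymptotic pairs.

\begin{theorem}\label{t:subshift}
Every non-periodic ergodic system with finite entropy is isomorphic to a fully supported measure on a completely Li--Yorke chaotic subshift over a finite alphabet, whose only other ergodic measure is the Dirac measure at its fixed point.
\end{theorem}

We point out two things that are not proved here. The diffeomorphisms in Theorem \ref{t:main} have wandering points, and we do not know whether they can be made transitive on all of $M$. Also, we make no claim about homeomorphisms or $C^1$ diffeomorphisms of surfaces.

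\subsection{Main ideas}

We need a fixed point in every orbit closure, and no proper two-sided asymptotic pair. The construction has three parts.

The first part is symbolic. We add check sums to a strictly ergodic model of the given system, so that any change of finitely many symbols is detected. This is in the spirit of Ornstein and Weiss \cite{OW75}; minimal systems without two-sided asymptotic pairs are also studied in \cite{BGL}. Then we create proximality by writing long constant blocks, as in \cite{LSY,LinYe}. The word that we overwrite depends only on its length, so no information is lost. The lengths may be drawn from any prescribed infinite set.

The second part is a flow in which every orbit is trapped by a plug of the kind introduced by Wilson \cite{Wi66} and Schweitzer \cite{Sc74}. Schweitzer's plug contains a Denjoy flow and is not smooth. However, a Denjoy flow can be smooth away from one orbit segment; compare Hall \cite{Ha81}. We place all non-smooth points in a set $A$ which meets every minimal set and to which no orbit returns. Collapsing $A$ to a point $p$ does not change the manifold, and a time change makes the flow smooth at $p$.

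In the third part we put a horseshoe, with its fixed point at $p$, on a wandering cross-section. It has to be slowed down near $p$, as in \cite{Ka79}. We make the delays integers, so the slowed horseshoe is a shift in which blocks of zeros have restricted lengths. Our subshift fits into it. We stop the flow exactly on this subshift, and all other points of the horseshoe drift away; for related realizations of symbolic dynamics in dimension at least three see \cite{Bo93,LT26}. A last time change near $p$ separates all pairs that follow the flow.

\section{Preliminaries}
The left shift is denoted by $\sigma$, and $x|_{[m,n)}=(x_m,\dots,x_{n-1})$. A \emph{subshift} is a closed shift-invariant set of two-sided sequences over a finite alphabet. It is \emph{strictly ergodic} if it is minimal and uniquely ergodic. We use the Jewett--Krieger theorem in the following form.

\begin{theorem}[\cite{Kr72}, see also \cite{DGS}]\label{t:JK}
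Every non-periodic ergodic system with finite entropy is isomorphic to a strictly ergodic subshift with its invariant measure.
\end{theorem}

\subsection{Pairs in topological dynamical systems}

\begin{definition}
A pair $(x,y)$ in a t.d.s. $(X,T)$ is \emph{positively asymptotic} if $\dist(T^nx,T^ny)\to0$ as $n\to+\infty$, \emph{negatively asymptotic} if this holds as $n\to-\infty$, and \emph{two-sided asymptotic} if both hold.
\end{definition}

In a subshift, two points are two-sided asymptotic exactly when they agree outside a finite set. The following criterion is standard; see \cite{HY01,LinYe}.

\begin{lemma}\label{l:criterion}
If a fixed point $p$ of $(X,T)$ lies in every orbit closure and no proper pair is two-sided asymptotic, then $(X,T)$ is completely Li--Yorke chaotic.
\end{lemma}

\begin{proof}
The only minimal set of $T$ is $\{p\}$, so the only minimal set of $T\times T$ is $\{(p,p)\}$. Both limit sets of any pair therefore contain $(p,p)$. A proper pair is scrambled in any direction in which it is not asymptotic.
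\end{proof}

\subsection{Time changes near a point}

Let $M$ be a closed $d$-manifold, $p\in M$, and let $V$ be a smooth vector field on $N=M\setminus\{p\}$. Nothing is assumed about $V$ near $p$. A \emph{flow box} is a compact set $B\subset N$ with smooth coordinates $(u,t)\in D\times[0,l]$ in which $V=\partial_t$, where the \emph{base} $D$ is a $(d-1)$-cube. For a positive function $\rho$, the \emph{crossing time} of $B$ at $u$ under $\rho V$ is $\int_0^l\rho(u,t)^{-1}dt$.

\begin{lemma}\label{l:slow}
Let $\{B_n\}_{n\ge1}$ be pairwise disjoint flow boxes, locally finite in $N$, with bases $D_n$. Let $C_n\subset\inn D_n$ be compact, and let $F\subset N\setminus\bigcup B_n$ be compact. There is a smooth positive function $\rho_0$ on $N$, equal to $1$ on $F$, with the following property.

Given smooth functions $r_n:D_n\to[0,\infty)$, there are thresholds $c_n^0$ such that for any numbers $c_n\ge c_n^0$ there is a smooth positive function $\rho$ on $N$ with $\rho=\rho_0$ outside $\bigcup B_n$, for which $\rho V$ extends to a smooth vector field on $M$ vanishing at $p$, and for which the crossing time of $B_n$ at each $u\in C_n$ has whichever of the following forms we choose:
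\begin{itemize}
\item[(i)] $c_n+r_n(u)$;
\item[(ii)] $\Theta_n+c_nr_n(u)$, where $\Theta_n>0$ is a constant.
\end{itemize}
\end{lemma}

\begin{proof}
Take smooth functions $\chi_n(u,t)=\alpha_n(u)\beta_n(t)$ supported in $\inn B_n$, where $\alpha_n,\beta_n$ have values in $[0,1]$, $\alpha_n=1$ on $C_n$, and $\beta_n=1$ on the middle third of the time interval. Take a smooth $\gamma_n(t)\ge0$ supported in that middle third with integral one. Put $\chi=\sum\chi_n$.

Choose a locally finite partition of unity $\{\omega_i\}_{i\ge0}$ on $N$ with compact supports, such that $\omega_0=1$ on $F$ and on each $B_n$ some $\omega_i$ equals $1$. Let $\epsilon_0=1$, and choose $\epsilon_i>0$ so small that $\sum\epsilon_i\omega_i(1-\chi)V$ converges in the $C^\infty$ topology on $M$. Then $\rho_0=\sum\epsilon_i\omega_i$ is a constant $\epsilon'_n$ on $B_n$. For numbers $k_n>0$ and smooth functions $\tilde r_n\ge0$ on $D_n$, set
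\[
\rho=(1-\chi)\rho_0+\sum_n\frac{\chi_n}{k_n+\tilde r_n\gamma_n}.
\]
The crossing time of $B_n$ at $u\in C_n$ is $\Theta_n(k_n)+\tilde r_n(u)$, where
\[
\Theta_n(k)=\int\big((1-\beta_n)\epsilon'_n+\beta_n/k\big)^{-1}dt
\]
increases continuously to $\infty$ with $k$. For (i) take $\tilde r_n=r_n$ and $\Theta_n(k_n)=c_n$. For (ii) take $k_n=c_n$ and $\tilde r_n=c_nr_n$. In both cases the $n$-th summand is supported in $B_n$ and tends to $0$ in $C^\infty$ as $c_n\to\infty$. Choose $c^0_n$ so that its product with $V$ has $C^n$ norm at most $2^{-n}$ on $M$ whenever $c_n\ge c_n^0$. Then $\rho V$ is smooth on $M$ and vanishes at $p$.
\end{proof}

\section{Induce a completely Li--Yorke chaotic subshift}\label{s:subshift}

In this section we prove Theorem \ref{t:subshift}, with additional control of the blocks of zeros.

\subsection{Removing two-sided asymptotic pairs}

\begin{proposition}\label{p:check}
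Every non-periodic ergodic system with finite entropy is isomorphic to a strictly ergodic subshift with no proper two-sided asymptotic pair.
\end{proposition}

\begin{proof}
By Theorem \ref{t:JK} we start from an infinite strictly ergodic subshift $(X,\nu)$, whose alphabet we take to be $\Z/q\Z$. We choose non-empty clopen sets $X=X_0\supset X_1\supset\cdots$. A \emph{$j$-block} of $x\in X$ is an interval $[n,n')$, where $n<n'$ are consecutive times at which $\sigma^nx\in X_j$. By minimality the $j$-blocks have bounded length. Taking $X_j$ small enough, we arrange that each $j$-block is a union of at least $j+2$ of the $(j-1)$-blocks. Then $2^j\nu(X_j)\to0$.

Let $R_j\ge j$ bound the lengths of the $j$-blocks, and be so large that $X_0,\dots,X_j$ depend only on the coordinates in $[-R_j,R_j]$. For $0\le i<j$ define
\[
c_{j,i}(x,n)=\sum_{|m|\le4R_j,\ m\equiv i \bmod j}x_{n+m}\in\Z/q\Z.
\]
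Let $X'$ consist of the pairs $(x,y)\in X\times(\Z/q\Z)^\Z$ obeying the following rule for all $j\ge1$. If a $j$-block of $x$ consists of $(j-1)$-blocks starting at $n_0<n_1<\cdots$, then
\begin{equation}\label{e:rule}
y_{n_1}=y_{n_0},\qquad y_{n_{2+i}}=c_{j,i}(x,n_0)\quad(0\le i<j),\qquad y_{n_i}=0\quad(i\ge j+2).
\end{equation}
The set $X'$ is closed and shift-invariant.

In the situation of (\ref{e:rule}), say that $n_1$ \emph{points to} $n_0$, and that $n_2,n_3,\dots$ are \emph{prescribed}. A position is an $n_i$ with $i\ge1$ for at most one $j$. Call a position \emph{undetermined} if following the pointers from it never leads to a prescribed position. The pointers from an undetermined position $n$ pass through the start of the $j$-block containing $n$, for every $j$. Each $j$-block contains exactly $2^j$ positions from which the pointers pass through its start, the start included. Hence $0$ is undetermined with $\nu$-probability at most $2^j\nu(X_j)$ for all $j$, that is, with probability zero.

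Every $x$ has a lift to $X'$, obtained by putting $y_n=0$ at the undetermined positions. The lift is unique for $\nu$-almost every $x$. So $X'$ is uniquely ergodic and isomorphic to $(X,\nu)$.

Suppose that $(x,y),(x',y')\in X'$ agree outside $[-R,R]$. Take $j>2R$ and a $j$-block of $x$ starting at some $n\in[2R_j,3R_j]$. It is also a $j$-block of $x'$, with the same subdivision, and $y=y'$ on it. Thus $c_{j,i}(x,n)=c_{j,i}(x',n)$ for all $i$. These sums involve all positions of $[-R,R]$, and each sum involves at most one of them. So $x=x'$. If $y_m\ne y'_m$, then $m$ is undetermined, and $y,y'$ differ in at least $2^j$ positions for every $j$. This is impossible, so $y=y'$. The support of the invariant measure of $X'$ is the required subshift.
\end{proof}

\subsection{Inserting blocks of zeros}

Fix $k\ge1$. For an infinite set $\cL$ of positive integers, let $\Sigma_\cL\subset\{0,1,\dots,k\}^\Z$ be the subshift of all sequences in which every finite maximal block of zeros has its length in $\cL$.

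\begin{proposition}\label{p:zeros}
Let $(X,\nu)$ be an infinite strictly ergodic subshift over $\{1,\dots,k\}$ with no proper two-sided asymptotic pair. For every infinite $\cL$ there is a subshift $Y\subset\Sigma_\cL$ such that
\begin{itemize}
\item[(i)] $0^\Z$ lies in every orbit closure of $Y$;
\item[(ii)] $Y$ has no proper two-sided asymptotic pair;
\item[(iii)] the ergodic measures of $Y$ are $\delta_{0^\Z}$ and one measure isomorphic to $\nu$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $a\in X$. After shrinking $\cL$, assume that $\sigma^\ell a\to b$ as $\ell\to\infty$ in $\cL$. We inductively choose $\ell_1<\ell_2<\cdots$ in $\cL$ and non-empty clopen sets $U_j$. Writing $T_j=\bigcup_{0\le n<\ell_j}\sigma^nU_j$ and $\widetilde T_j=\bigcup_{|n|\le j}\sigma^nT_j$, we require:
\begin{itemize}
\item[(a)] $U_j$ and $\sigma^{\ell_j}U_j$ lie within distance $1/j$ of $a$ and $b$ respectively, and $x|_{[0,\ell_j)}=a|_{[0,\ell_j)}$ for $x\in U_j$;
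\item[(b)] $U_j\cap\sigma^nU_j=\emptyset$ for $0<n\le\ell_j+j$, and $\nu(T_j)<2^{-j}$;
\item[(c)] $a,b\notin\widetilde T_j$;
\item[(d)] $U_j$ and $\sigma^{\ell_j}U_j$ are disjoint from $\widetilde T_i$ for $i<j$.
\end{itemize}
To do so, first take $\ell_j$ such that $\sigma^{\ell_j}a$ is close to $b$ and outside the earlier sets $\widetilde T_i$. Since $X$ is a Cantor set, there is a point very close to $a$ outside the orbits of $a$ and $b$. Let $U_j$ be a sufficiently small clopen neighborhood of that point.

Call $[n,n+\ell_j)$ a \emph{$j$-interval} of $x$ if $\sigma^nx\in U_j$. By (b) and (d):
\begin{itemize}
\item[($*$)] for $i\le j$, an $i$-interval and a different $j$-interval either have at least $i$ positions between them, or the first lies in the second and contains neither of its end positions.
\end{itemize}
Let $E(x)$ be obtained from $x$ by writing $0$ on all its intervals. If some position lies in infinitely many intervals, these exhaust $\Z$ by ($*$), and $E(x)=0^\Z$. Otherwise the maximal blocks of zeros of $E(x)$ are the maximal intervals of $x$. Let $Y$ be the closure of $E(X)$. It is a subshift of $\Sigma_\cL$.

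We describe its points. Let $y=\lim E(x^m)\ne0^\Z$, where we may assume $x^m\to x$. Since the $U_j$ are clopen, $y$ vanishes on every interval of $x$, and every finite maximal block of zeros of $y$ is an interval of $x$. Hence $y=E(x)$ outside the infinite blocks of zeros of $y$. On the same set we recover $x$ by \emph{filling} each finite maximal block of $\ell_j$ zeros with $a|_{[0,\ell_j)}$.

If $[n,\infty)$ is a maximal block of zeros of $y$, then $x^m$ has a $j_m$-interval starting at $n$ with $j_m\to\infty$, so $\sigma^nx=a$. If $(-\infty,n)$ is one, then $\sigma^nx=b$ in the same way. By ($*$) these cannot both occur for the same $y$. Therefore $Y$ consists of
\begin{itemize}
\item the point $0^\Z$;
\item the set $Y^\circ$ of points with no infinite block of zeros;
\item the orbit of at most one point $y^+$ with only its right tail zero, whose left half is filled to $a|_{(-\infty,0)}$;
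\item the orbit of at most one point $y^-$ with only its left tail zero, whose right half is filled to $b|_{[0,\infty)}$.
\end{itemize}
Filling defines an equivariant Borel map $\Phi:Y^\circ\to X$ with $E\circ\Phi={\rm id}$.

By minimality each $x\in X$ has $j$-intervals for all $j$. So every point of $Y$ has arbitrarily long blocks of zeros, which gives (i).

Two points of $Y$ which agree outside a finite set belong to the same one of the four classes. If they lie in $Y^\circ$, their fillings agree outside a finite set, so they are equal. If they are $\sigma^ny^+$ and $\sigma^{n'}y^+$, then $\sigma^na$ and $\sigma^{n'}a$ agree on a left half-line. As $X$ has no periodic point, $n=n'$. The point $y^-$ is treated similarly, and (ii) follows.

The infinite orbits of $y^\pm$ carry no invariant measure. An invariant probability measure on $Y^\circ$ is sent to $\nu$ by $\Phi$, so it equals $E_*\nu$. Conversely, $\nu(\bigcup T_j)<1$, so by ergodicity $E(x)\ne0^\Z$ for almost every $x$. For such $x$ we have $E(x)\in Y^\circ$ and $\Phi(E(x))=x$. This proves (iii).
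\end{proof}

\begin{proof}[Proof of Theorem \ref{t:subshift}]
Apply Propositions \ref{p:check} and \ref{p:zeros}, restrict to the support of the non-atomic ergodic measure, and use Lemma \ref{l:criterion}.
\end{proof}

\section{Induce a flow on the punctured manifold}\label{s:flow}

Fix a closed connected manifold $M$ of dimension $d\ge3$. In this section we construct a smooth vector field on $M$ minus a point whose half-orbits are all under explicit control.

\subsection{A Denjoy flow with one singular segment}

Write $\T=\R/\Z$.

\begin{lemma}\label{l:denjoy}
There is an orientation-preserving homeomorphism $h$ of $\T$, without periodic points and with a minimal Cantor set $K$, such that $\T\setminus K$ has a component $(0,l_0)$ and $h$ is a smooth local diffeomorphism on $\T\setminus\{0\}$.
\end{lemma}

\begin{proof}
Fix an irrational $\alpha$ and a set $\mathcal S\subset\Z\setminus\{0\}$, unbounded above and below, along which $n\alpha$ tends to $0$ in $\T$ from the left as $|n|\to\infty$. Since $\mathcal S$ cuts $\Z$ into finite intervals, there are $l_n>0$ with $\sum l_n=1$ and $l_{n+1}=l_n$ for $n\notin\mathcal S$.

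As in Denjoy's construction, place disjoint closed intervals $J_n$ of lengths $l_n$ in $\T$ in the cyclic order of the points $n\alpha$, with $J_0=[0,l_0]$. The complement $K$ of their interiors has Lebesgue measure zero. Map $J_n$ onto $J_{n+1}$ by a translation if $n\notin\mathcal S$. If $n\in\mathcal S$, use a diffeomorphism which is a translation near each endpoint. This extends to a homeomorphism $h$ with rotation number $\alpha$ and minimal set $K$. The intervals $J_n$ with $n\in\mathcal S$ accumulate only at $0$. So near any point of $K\setminus\{0\}$ the map $h$ preserves Lebesgue measure, and is a translation.
\end{proof}

Let $h_0$ be the lift of $h-h(0)$ that fixes $0$. On $\T^2$, with coordinates $(t,\theta)$, consider the following foliation by graphs $\theta=\theta(t)$. For $t\in[0,\frac14]$ let $\theta(t)=\theta_0$. For $t\in[\frac14,\frac12]$ let $\theta(t)=(1-\beta(t))\theta_0+\beta(t)h_0(\theta_0)$, where $\beta$ increases smoothly from $0$ to $1$ and is constant near the endpoints. For $t\in[\frac12,1]$ rotate smoothly through the angle $h(0)$, with no motion near the endpoints. The tangent field
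\[
Z_0=\partial_t+g(t,\theta)\partial_\theta
\]
is continuous, and is smooth outside the segment $I_*=[\frac14,\frac12]\times\{0\}$, on which $g=0$. Its integral curves are unique, because a leaf with $\theta_0\ne0$ stays away from $I_*$ during $[\frac14,\frac12]$. The return map to $\{t=0\}$ is $h$. The orbits through $\{0\}\times K$ form the unique minimal set $Q$, and $I_*\subset Q$.

Put $J=(0,l_0/2)$. We call the union of the orbits through $\{0\}\times J$ the \emph{strip}. It is open and disjoint from $Q$, and each of its orbits crosses $[0,\frac14]\times J$ exactly once. Choose closed discs $\Delta_1\subset\inn\Delta_2$ in the rectangle $(0,\frac14)\times(l_0/2,l_0)$, and set
\[
S=\T^2\setminus\inn\Delta_1,\qquad U=\T^2\setminus\inn\Delta_2.
\]
Both $Q$ and the strip lie in $\inn U$.

\subsection{The plug}

If $d=3$, let $W=W'$ be a point. If $d\ge4$, let
\[
W=[0,1]^{d-4}\times[0,\infty)\subset W'=[-1,2]^{d-4}\times[-1,\infty).
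\]
The plug is $P=S\times[-2,2]\times W'$, with coordinates $(x,z,w)$. Let $\iota(x,z,w)=(x,-z,w)$. Choose smooth functions as follows.
\begin{itemize}
\item $a_0(z)$ is odd and $b_0(z)\in[0,1]$ is even, and both vanish unless $\frac12<|z|<\frac32$. Moreover $a_0>0$ on $(-\frac32,-\frac12)$, $a_0=1$ near $-1$, and $b_0=1$ exactly at $\pm1$.
\item $a_1(x),b_1(x)\in[0,1]$ vanish near $\partial S$, with $a_1=1$ near $U$ and $b_1=1$ exactly on $U$.
\item $b_2(w)\in[0,1]$ vanishes near $\partial W'$ and equals $1$ exactly on $W$.
\end{itemize}
Define
\[
V^0=a_0a_1b_2\,Z_0+(1-b_0b_1b_2)\,\partial_z.
\]
The $\partial_z$ component vanishes exactly on the two sets $U\times\{\pm1\}\times W$, which we call the \emph{levels}. For $x\in U$ and $w\in W$, the height obeys the autonomous equation
\begin{equation}\label{e:z}
\dot z=1-b_0(z).
\end{equation}

For a small $e>0$, put $\vartheta(z)=e(1+z)$ on $[-1,\frac12]$ and $\vartheta(z)=3e(1-z)$ on $[\frac12,1]$. Then $\vartheta(z)\in J$ for $|z|<1$, the function $\vartheta$ is injective on $[-\frac12,\frac12]$, and $\vartheta(z)\ne\vartheta(-z)$ for $0<z<1$. Consider the polygonal arc
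\[
\Gamma=(I_*\times\{\pm1\})\cup\{(\tfrac14,\vartheta(z),z):|z|\le1\}\subset S\times[-2,2],
\]
and put $A_P=\Gamma\times W$. Choose a closed disc $O$ in the strip. Also choose a closed triangle $\overline H$ with a vertex at $x_*=(\frac14,\vartheta(0))$, such that $H=\overline H\setminus\{x_*\}$ lies in $(0,\frac14)\times J$.

We now smooth $V^0$ outside $P_*=I_*\times\{\pm1\}\times W$ without disturbing certain orbits. Suppressing a parameter $w\in W$, let $\cE\subset S\times[-2,2]$ be the union of the positive $V^0$-orbits of $O\times\{-2\}$, the negative $V^0$-orbits of $\overline H\times\{0\}$, and the negative $V^0$-orbits of the points $(\frac14,\vartheta(\pm z),z)$ with $-1<z\le0$. These orbits lie over the strip, and $z\to-1$ along them by (\ref{e:z}). For every $\delta>0$ the part of $\cE$ with $|z+1|\ge\delta$ is compact. Consequently
\[
F_0=\big((\cE\cup\iota\cE\cup(S\times\{\pm1\}))\times W\big)\setminus P_*\quad\text{and}\quad F_1=(I_*\times[-2,2]\times W')\setminus P_*
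\]
are disjoint closed $\iota$-invariant subsets of $P\setminus P_*$. Choose a smooth $\iota$-invariant function $\kappa:P\setminus P_*\to[0,1]$ which is $0$ on $F_0$ and $1$ near $F_1$. Let $V$ be obtained from $V^0$ by replacing $g$ with $(1-\kappa)g$, understood as $0$ on $P_*$. Equation (\ref{e:z}) still holds for $V$.

\begin{lemma}\label{l:plug}
The vector field $V$ on $P$ has the following properties.
\begin{itemize}
\item[(i)] It is continuous, has no zero, has unique integral curves, and is smooth outside $A_P$. It equals $\partial_z$ near $\partial P$ and for $|z|\le\frac12$.
\item[(ii)] An orbit entering at $(x,-2,w)$ either leaves at $(x,2,w)$ or remains in $P$. It remains if $(x,w)\in O\times W$. The mirror statement holds for negative orbits.
\item[(iii)] If a half-orbit remains in $P$, then its limit set lies between $Q\times\{z_0\}\times\{w\}$ and $U\times\{z_0\}\times\{w\}$ for some $z_0=\pm1$ and $w\in W$.
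\item[(iv)] An orbit meeting $A_P$ never leaves $P$, and lies in $A_P$ for a single interval of time, possibly one instant. An orbit meeting $H\times\{0\}\times W$ never leaves $P$ and does not meet $A_P$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $(1-\kappa)g$ is smooth outside $P_*\subset A_P$. It is continuous at $P_*$ because $g=0$ on $I_*$. By (\ref{e:z}), an integral curve through $P_*$ locally stays in a level. There $V=\pm Z_0$, so the curve is unique. The rest is clear from the formula.

(ii) We have $\iota_*V=-V$, so an orbit which reaches $z=0$ is symmetric under $\iota$. Since $z$ is non-decreasing and no orbit leaves through the sides, the first assertion follows. The second holds because $V=V^0$ on $\cE\times W$.

(iii) Along the half-orbit $w$ is constant and $z$ is monotone. The limit set is thus a non-empty compact invariant set on which $z$ is constant, so it lies in a level. Being $Z_0$-invariant, it contains the unique minimal set $Q$.

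(iv) An orbit through $P_*$ is a $Z_0$-orbit in a copy of $Q$ in a level. It runs through $I_*$ only once, since $h$ has no periodic point.

Now let an orbit meet $\Gamma\times\{w\}$ at a point with $|z|<1$. As $\dot z\ge1-b_0(z)>0$ for $|z|<1$, the orbit reaches $z=0$ and is symmetric. After reflection if necessary, each of its points in $\Gamma$ gives a point $(\frac14,\vartheta(\pm z),z)$ of the orbit with $-1<z\le0$. The negative orbit of such a point lies in $\cE$, so by symmetry the whole orbit stays in $P$.

Suppose that two different points of $\Gamma$ give points $q_1,q_2$ in this way, with heights $z_1\le z_2$. If $z_1=z_2$, then $q_1=q_2$, and so $z_1\ne0$ and $\vartheta(z_1)=\vartheta(-z_1)$. This was excluded. If $z_1<z_2$, then $q_1$ lies on the negative orbit of $q_2$. Its projection moves monotonically along a $Z_0$-orbit in the strip, which meets $\{\frac14\}\times J$ only once. So the projection is stationary between $q_1$ and $q_2$. This forces $a_0=0$ on $[z_1,z_2]$, that is, $z_1\ge-\frac12$, and contradicts the injectivity of $\vartheta$ on $[-\frac12,\frac12]$.

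Finally, the negative orbit of a point of $H\times\{0\}$ lies in $\cE$. Its projection moves backward along the strip from $(0,\frac14)\times J$, and so never meets $\{\frac14\}\times J$. It therefore misses $\Gamma$ and $\iota\Gamma$, and we conclude by symmetry.
\end{proof}

\subsection{The construction}

Let $N_0=M$ if $d=3$, and let $N_0$ be $M$ minus a point $o$ if $d\ge4$. In both cases $N_0$ has a complete smooth vector field $Z$ without zeros; for $d=3$ this is because $\chi(M)=0$. The first half of the next proof is Wilson's argument \cite{Wi66}.

\begin{lemma}\label{l:transversal}
There is a locally finite family of pairwise disjoint proper embeddings $j_i:D^2\times W'\to N_0$ transverse to $Z$, and there are compact sets $F_i\subset\inn(D^2\times W')$, such that every half-orbit of $Z$ meets $\bigcup j_i(F_i)$. If $d=3$, the family has only one member.
\end{lemma}

\begin{proof}
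Take a locally finite family of flow boxes $D\times[-3,3]$, with compact sets $D'\subset\inn D$ such that the sets $D'\times[-1,1]$ cover $N_0$. We choose transverse discs in one box at a time. The finitely many discs already chosen meet each segment $\{u\}\times[-3,3]$ in a finite set. So we can choose finitely many small horizontal discs in $D\times(1,2)$, disjoint from them and from each other, whose projections cover $D'$. We do the same in $D\times(-2,-1)$. The result is a locally finite family of pairwise disjoint compact transverse $(d-1)$-discs which meets every half-orbit. Enlarge the discs slightly, keeping these properties.

If $d=3$, there are finitely many discs, and we join consecutive ones by arcs. If $d\ge4$, we join each disc to $o$ by a ray, in such a way that the rays are proper and locally finite in $N_0$. A curve can be rerouted around a disc inside a small neighborhood of that disc. So we may assume that the curves leave their discs radially from the boundary and otherwise avoid all discs. Since $d\ge3$, general position makes them embedded, pairwise disjoint and nowhere tangent to $Z$.

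Along each curve choose a field of hyperplanes which contain its tangent, are transverse to $Z$, and are tangent to the discs at its ends. This is possible because the covectors which equal $1$ on $Z$ and vanish on the tangent form an affine space. Thicken the curves along these hyperplanes. For $d=3$ we get one transverse disc, and for $d\ge4$ a family of transverse half-infinite tubes, containing the original discs in their interiors. These give the $j_i$, and the $F_i$ are the preimages of the original discs.
\end{proof}

\begin{proposition}\label{p:flow}
There is a continuous flow $\phi_s$ on $N_0$, generated by a continuous vector field $V$, and a locally finite family of disjoint properly embedded copies $P_i$ of the plug, on which $V$ is the field of Lemma \ref{l:plug}, such that
\begin{itemize}
\item[(i)] every half-orbit eventually remains in one of the $P_i$;
\item[(ii)] if $A=\bigcup A_{P_i}$, then $V$ is smooth on $N=N_0\setminus A$, and $N$ is diffeomorphic to $M$ minus a point.
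\end{itemize}
\end{proposition}

\begin{proof}
The surface $S$ is a disc with two bands. As observed by Schweitzer \cite{Sc74}, it embeds in $\inn D^2\times\R$ transversally to the vertical direction, with one band passing over the other. After stretching vertically, we get an embedding of $S\times[-2,2]$ into the interior of some $D^2\times[-L,L]$ which sends $\partial_z$ to $\partial_z$. The projection $O'$ of $O$ to $D^2$ has non-empty interior.

Composing $j_i$ with a compactly supported diffeomorphism of $\inn(D^2\times W')$, we may assume that $F_i\subset O'\times W$. Thicken the images of the $j_i$ along $Z$, and multiply $Z$ by a positive function. We obtain a locally finite family of disjoint properly embedded boxes $D^2\times[-L,L]\times W'$ in which $Z=\partial_z$. Each contains a copy $P_i$ of $P$. Let $V$ be the field of Lemma \ref{l:plug} on each $P_i$, and $V=Z$ elsewhere.

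By Lemma \ref{l:plug}(ii), a half-orbit of $V$ that leaves every plug it enters follows a half-orbit of $Z$ outside the plugs. The latter meets $\bigcup j_i(F_i)$ at arbitrarily large times, so it enters some plug over $O\times W$. There the $V$-orbit is trapped, a contradiction. This proves (i). In particular $V$ is complete, and its flow is continuous by uniqueness of integral curves.

For (ii) we use the following remark. Let $T\times[-1,\infty)$ be a properly embedded tube of codimension zero, with $T$ compact, and let $C\subset\inn T$ be compact. Then deleting $C\times[0,\infty)$ does not change the diffeomorphism type of the ambient manifold. Indeed, take a smooth function $\lambda$ on the tube, with values in $[0,1]$, which vanishes exactly on $C\times[0,\infty)$ and equals $1$ when $y$ is near $\partial T$ or $s$ is near $-1$. Then
\[
(y,s)\mapsto\Big(y,\,-1+\int_{-1}^s\frac{du}{\lambda(y,u)}\Big)
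\]
maps the complement of $C\times[0,\infty)$ in the tube diffeomorphically onto the tube, and is the identity near its boundary.

If $d\ge4$, apply the remark in all the plugs at once, with $C=\Gamma\times[0,1]^{d-4}$. This gives $N\cong N_0$. If $d=3$, then $A$ is a single polygonal arc in a chart. Let $A'$ be this arc with its first edge removed, the common vertex being kept. In $M\setminus A'$ that edge is the axis of a thin cone, which is a properly embedded tube. So $M\setminus A\cong M\setminus A'$. Repeating this reduces $A$ to one point.
\end{proof}

From now on we identify $N$ with $M\setminus\{p\}$. A sequence in $N$ tends to $p$ exactly when it leaves every compact subset of $N$. In particular this happens when it approaches $A$ in $N_0$.

\section{Completely Li--Yorke chaotic diffeomorphisms}

In this section we place the subshift of Section \ref{s:subshift} inside the flow of Section \ref{s:flow} and prove Theorem \ref{t:main}. Let $(X,\nu)$ be the model of the given ergodic system provided by Proposition \ref{p:check}, with alphabet $\{1,\dots,k\}$.

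\subsection{A horseshoe with its fixed point at $p$}

We work in one fixed plug. All triangles are affinely equivalent, so there are affine coordinates $x=(\xi,\eta)$ on $\overline H$ in which $x_*=0$ and $[0,k+1]^2\setminus\{0\}\subset\inn H$. Let $W_1=[0,1]^{d-3}\subset W$, with center $w_*$. Consider the cone
\[
\cB=\{(x,z,w):x\in H,\ |z|\le\delta|x|,\ w\in W_1\},
\]
where $\delta>0$ is so small that $|z|\le\frac12$ on $\cB$. It is a closed subset of $N$, and its points tend to $p$ as $x\to0$. We identify $H$ with $H\times\{0\}\times\{w_*\}$.

\begin{lemma}\label{l:horseshoe}
There are an infinite set $\cL$, a smooth diffeomorphism $G$ of $M$ isotopic to the identity, and a topological embedding $\Pi:\Sigma_\cL\to M$ such that
\begin{itemize}
\item[(i)] $G$ is the identity outside $\cB$ and preserves $z$ on $\cB$;
\item[(ii)] $G\circ\Pi=\Pi\circ\sigma$, $\Pi(0^\Z)=p$, and $\Pi(\Sigma_\cL\setminus\{0^\Z\})\subset\inn\cB\cap\{z=0\}$.
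\end{itemize}
\end{lemma}

\begin{proof}
Choose $\lambda>0$ with $(k+1)^2\lambda<1/100$, and put $\epsilon=(k+1)\lambda$. For $y\in\{0,\dots,k\}^\Z$ let
\[
\pi(y)=\Big(\sum_{n\ge0}y_n\lambda^n,\ \sum_{n\ge1}y_{-n}\lambda^n\Big)\in[y_0,y_0+\epsilon]\times[0,\epsilon].
\]
Take a smooth function $\chi:N\to[0,1]$, supported in $\inn\cB$, which equals $1$ near $[0,k+1]^2\setminus\{0\}$. Take a smooth function $\gamma$ on $\R$ which is $0$ on $(-\infty,\frac12]$ and equals $j$ on $[j,j+\frac12]$ for $1\le j\le k$. Define
\[
V_1=\chi\log(1/\lambda)(\xi\partial_\xi-\eta\partial_\eta),\qquad V_2=\chi\,\gamma(\xi+\eta)(\partial_\eta-\partial_\xi).
\]
The field $V_2$ has compact support in $N$. Write $\exp$ for time-one maps. For $y\ne0^\Z$ and $\pi(y)=(\xi,\eta)$ we have
\[
\exp(V_2)\pi(y)=(\xi-y_0,\eta+y_0),\qquad\exp(V_1)\exp(V_2)\pi(y)=\pi(\sigma y),
\]
and the trajectories involved stay in $[0,k+1]^2$.

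Let $\Delta=\{\xi,\eta\ge0:0<\xi+\eta<2\sqrt\lambda\}$. It contains $[0,\epsilon]^2\setminus\{0\}$, and $V_2=0$ near its closure. Suppose that $y_0\ne0$, $y_1=\dots=y_m=0$ and $y_{m+1}\ne0$, where $m\ge0$. The $V_1$-trajectory from $\exp(V_2)\pi(y)$ to $\pi(\sigma^{m+1}y)$ takes time $m+1$. It starts in $\{\eta\ge1\}$, ends in $\{\xi\ge1\}$, and lies on a hyperbola $\xi\eta=c$ with
\[
c\in I_m=[\lambda^{m+1},(k+1)^2\lambda^{m+1}].
\]
The intervals $I_m$ are pairwise disjoint. The minimum of $\xi+\eta$ on the hyperbola is $2\sqrt c$. So the trajectory misses $\Delta$ if $m=0$. If $m\ge1$, it crosses $\Delta$ in one arc, which contains its positions at the times $1,\dots,m$.

For $m\ge1$ take a thin flow box $B_m$ for $V_1$ inside $\{\chi=1,\ \xi+\eta<2\sqrt\lambda\}$, whose base lies in $\{\xi=\eta\}$ and contains
\[
C_m=\{\xi=\eta>0,\ \xi\eta\in I_m,\ z=0,\ w=w_*\}
\]
in its interior. We take the boxes disjoint and tending to $p$, and such that hyperbolas with $c\in I_m$ meet only $B_m$. Apply Lemma \ref{l:slow} to $V_1$, with $F=[0,k+1]^2\setminus(\Delta\cup\{0\})$, and call the resulting function $\rho_1$.

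For $c\in I_m$, the extra time that $\rho_1V_1$ needs to cross $\Delta$, compared with $V_1$, is the crossing time of $B_m$ minus a smooth function of $c$ that depends only on $\rho_0$. By Lemma \ref{l:slow}(i) we can make this extra time a constant integer $N_m$, with $0<N_1<N_2<\cdots$. Put
\[
G=\exp(\rho_1V_1)\circ\exp(V_2),\qquad\ell_m=m+N_m,\qquad\cL=\{\ell_m:m\ge1\}.
\]
Then (i) holds. For $y$ as above with $m\ge1$, the map $G$ takes $\pi(y)$ to $\pi(\sigma^{m+1}y)$ in $\ell_m+1$ steps, and the $\ell_m$ intermediate points lie in $\Delta$. For $m=0$ it does so in one step. If $y_0\ne0$ and $y_n=0$ for all $n>0$, then all positive $G$-iterates of $\pi(y)$ lie in $\Delta$, on the $\eta$-axis. The analogous statement holds for negative iterates and the $\xi$-axis.

For $x\in\Sigma_\cL$ with $x_0\ne0$, let $\hat x$ be obtained by shortening each maximal block of $\ell_m$ zeros to $m$ zeros, keeping the $0$-th coordinate in place. The map $x\mapsto\hat x$ is continuous on $\{x_0\ne0\}$. By the previous paragraph,
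\[
\Pi(\sigma^nx)=G^n\pi(\hat x)\quad(x_0\ne0,\ n\in\Z),\qquad\Pi(0^\Z)=p
\]
gives a well-defined map satisfying (ii). It is continuous on each set $\{x_n\ne0\}$.

We have $\Pi(x)\in\Delta\cup\{p\}$ if $x_0=0$, and $\Pi(x)\in[x_0,x_0+\epsilon]\times[0,\epsilon]$ otherwise. These sets are disjoint, so $\Pi$ is injective. Finally, if $x^j\to0^\Z$, then every limit point of $\Pi(x^j)$ has its whole $G$-orbit in the closure of $\Delta$ in $M$. There $G=\exp(\rho_1V_1)$, and only $p$ has this property. So $\Pi$ is continuous at $0^\Z$.
\end{proof}

Let $Y\subset\Sigma_\cL$ be given by Proposition \ref{p:zeros} for this $\cL$, and put $\Lambda=\Pi(Y)$. The set $\Lambda\setminus\{p\}$ is closed in $N$ and lies in $\inn\cB$. Choose a smooth function $\omega:N\to[0,1]$ which vanishes exactly on $\Lambda\setminus\{p\}$ and equals $1$ outside $\cB$.

\subsection{Separating the pairs that follow the flow}

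Call $x\in N$ \emph{positively free} if its positive $\phi$-orbit avoids $A\cup\cB$. \emph{Negatively free} points are defined in the same way.

\begin{proposition}\label{p:separate}
There is a smooth positive function $\rho$ on $N$ such that $\rho\omega V$ extends to a smooth vector field on $M$ vanishing at $p$, whose flow $\psi_s$ has the following properties.
\begin{itemize}
\item[(i)] If $x$ is positively free, then $\frac1n\sum_{j=0}^{n-1}\delta_{\psi_jx}\to\delta_p$, and the sequence $(\psi_jx)_{j\ge0}$ accumulates at some point of $N$ lying in a level of a plug.
\item[(ii)] Two distinct positively free points are never positively asymptotic for $\psi_1$.
\end{itemize}
The same statements hold in negative time.
\end{proposition}

\begin{proof}
We describe the construction for the level $z=-1$ of one plug. It is carried out in every plug, and it is reflected by $\iota$ for the level $z=1$.

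{\bf Step 1: the boxes.} Choose a compact neighborhood $U'$ of $U$ and $\epsilon_0>0$ such that $\dot t=1$ for $V$ on
\[
\cN=U'\times[-1-\epsilon_0,-1+\epsilon_0]\times W.
\]
Let $W_n=W\cap[0,n]^{d-3}$. Choose pairwise disjoint closed intervals $I_{n,i}\subset(l_0-1,0)$, for $n\ge1$ and $i=1,2$, which tend to $0$ as $n\to\infty$ and each contain a point of $K$ in the interior. Put
\[
C_{n,i}=\{0\}\times I_{n,i}\times[-1-\epsilon_n,-1+\epsilon_n]\times W_n.
\]
Let $D_{n,i}$ be a slightly larger cube in the hypersurface $\{t=0\}$, and let $B_{n,i}=\phi_{[1/4,1/2]}(D_{n,i})$.

The orbit segments of length one starting in $\{0\}\times I_{n,i}\times\{-1\}\times W_n$ lie over $\inn U$ and avoid $A$. So, if $\epsilon_n\to0$ quickly and the enlargements are small, the following hold. The $B_{n,i}$ are pairwise disjoint flow boxes in $N\setminus\cB$. They accumulate only on $I_*\times\{-1\}\times W\subset A$, so they are locally finite in $N$. The set $\phi_{[0,1]}(C_{n,i})$ lies in $\cN\setminus A$ and meets no box other than $B_{n,i}$.

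Apply Lemma \ref{l:slow}(ii) to $\omega V$ and the boxes of all levels of all plugs. On $D_{n,1}$ use the function $r_1=z+3$, and on $D_{n,2}$ use $r_2=\theta+2$; both are at least $1$. Use the same constant $c_n$ for $i=1,2$. For $u\in C_{n,i}$, the $\psi$-time from $u$ to $\phi_1u$ is then
\begin{equation}\label{e:tau}
\tau(u)=\tau^0(u)+\Theta_{n,i}+c_nr_i(u),
\end{equation}
where $\tau^0\ge0$ is a continuous function on $C_{n,i}$ that depends only on $\rho_0$. It remains to choose $c_n$. We do this for positive time. Negative time is handled in the same way with $\phi_{-1}$, and we take the larger of the two constants.

{\bf Step 2: the constants.} Let $\cT_n$ be the set of points with $t=0$ and $w\in W_n$ whose positive $\phi$-orbit stays in $\cN$. It is a compact subset of $N$, and $\phi_1$ maps it continuously and injectively into itself. Distances in $\cT_n$ are measured in a fixed metric on $N_0$.

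By Lemma \ref{l:plug}(iii), the limit set of any $u\in\cT_n$ contains a copy of $Q$. In $Q$ there is an orbit segment from $\{0\}\times\inn I_{n,1}$ to $\{0\}\times\inn I_{n,2}$. Hence there are integers $0\le k_1<k_2$ with the following property:
\begin{itemize}
\item[($**$)] for $i=1,2$ the point $\phi_{k_i}u$ lies in the interior of $C_{n,i}$ relative to $\{t=0,\,w\in W_n\}$, and $\phi_{[k_1,k_2]}(u)$ lies over $\inn U$.
\end{itemize}
This is an open condition on $u\in\cT_n$. By compactness there are $L_n$ and $0<\delta_n<1/n$ such that any $u,u'\in\cT_n$ with $\dist(u,u')\le\delta_n$ satisfy ($**$) with the same $k_1<k_2\le L_n$.

Suppose in addition that $u\ne u'$ have the same $w$. If their heights agree at time $k_1$, then they agree at time $k_2$ by (\ref{e:z}), and so their $\theta$-coordinates differ at time $k_2$. Thus $r_i(\phi_{k_i}u)\ne r_i(\phi_{k_i}u')$ for at least one $i$.

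Choose $0<\delta_n'\le\delta_n$ such that, on $\cT_n$,
\begin{equation}\label{e:delta}
\dist(u,u')>\delta_n\quad\Longrightarrow\quad\dist(\phi_1u,\phi_1u')\ge\delta'_n.
\end{equation}
The pairs in $\cT_n$ with the same $w$ and with $\delta'_n\le\dist(u,u')\le\delta_n$ form a compact set. So there is $e_n>0$ such that each of them has some $i$ and some $k\le L_n$ with $\phi_ku,\phi_ku'\in C_{n,i}$ and $|r_i(\phi_ku)-r_i(\phi_ku')|\ge e_n$. None of these constants depends on $\rho$. We now take $c_n$ above the thresholds of Lemma \ref{l:slow}, and so large that
\[
c_n\ge n(L_n+1)\quad\text{and}\quad c_ne_n\ge1+\max_{C_{n,1}\cup C_{n,2}}\tau^0.
\]
By (\ref{e:tau}), every pair in the above compact set satisfies
\begin{equation}\label{e:sep}
|\tau(\phi_ku)-\tau(\phi_ku')|\ge1\quad\text{for some }0\le k\le L_n.
\end{equation}

{\bf Step 3: proof of (i).} Let $x$ be positively free. Its positive $\psi$-orbit is a reparametrization of its whole positive $\phi$-orbit. By Proposition \ref{p:flow} and Lemma \ref{l:plug}(iii) it approaches a level, say the one considered above, with a constant $w\in W$. From some time on it stays in $\cN$, and it crosses $\{t=0\}$ at $\psi$-times $s_0<s_1<\cdots$ at the points $u_k=\phi_ku_0$. These lie in $\cT_n$ for every $n$ with $w\in W_n$.

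Among any $L_n+1$ consecutive indices there is one with $u_k\in C_{n,1}$, and for it $s_{k+1}-s_k\ge c_n$. As $n$ is arbitrarily large, $s_k/k\to\infty$. On the other hand, the time spent in a compact set $F\subset N$ during $[s_k,s_{k+1}]$ is at most $\max_F\rho^{-1}$. So the proportion of time spent in $F$ tends to zero. Applying this to $\psi_{[0,1]}(F)$ gives the same conclusion for integer times, which is the first assertion.

The points $u_k$ accumulate at some $u_\infty\in\cT_n$ whose $\phi$-orbit stays in the level. Then $\psi_{\lceil s_k\rceil}x$ accumulates at a point of $\psi_{[0,1]}(u_\infty)$, which lies in $N$ and in the level.

{\bf Step 4: proof of (ii).} Let $x,x'$ be positively free and positively asymptotic for $\psi_1$. Then $\dist(\psi_sx,\psi_sx')\to0$ in $M$ as the real number $s$ tends to $+\infty$. Keep the notation of Step 3 for $x$. The $u_k$ stay in a compact subset of $N$, so $x'$ approaches the same level with the same $w$.

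The flow $\psi$ is transverse to $\{t=0\}$ along the compact set $\cT_n$. So each late crossing of either orbit is close, in time and in position, to exactly one crossing of the other. We can therefore number the crossings of $x'$, at times $s_k'$ and points $u'_k$, so that for large $k$ we have $u'_{k+1}=\phi_1u'_k\in\cT_n$, and
\[
s_k-s_k'\to0,\qquad\dist(u_k,u'_k)\to0.
\]
Fix a large $k_0$ such that the return times $s_{k+1}-s_k$ and $s'_{k+1}-s'_k$ differ by less than $1$ for all $k\ge k_0$.

Suppose that $u_{k_0}\ne u'_{k_0}$. Take $n$ with $w\in W_n$ and $\delta_n<\dist(u_{k_0},u'_{k_0})$, and let $k>k_0$ be the first index with $\dist(u_k,u'_k)\le\delta_n$. By (\ref{e:delta}) this distance is at least $\delta'_n$. Then (\ref{e:sep}) contradicts the choice of $k_0$. Hence $u_k=u'_k$ for all $k\ge k_0$. So $s_k-s'_k$ is eventually constant, and therefore zero. This gives $x=x'$.
\end{proof}

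\subsection{The diffeomorphism}

Define
\[
f=G\circ\psi_1.
\]
It is a smooth diffeomorphism of $M$, isotopic to the identity. Since $\psi_1$ fixes every point of $\Lambda$, the system $(\Lambda,f)$ is conjugate to $(Y,\sigma)$.

Call $x$ \emph{positively regular} if $f^mx$ is positively free for some $m\ge0$. In that case $f^{m+n}x=\psi_nf^mx$ for all $n\ge0$, because $G$ is the identity outside $\cB$. \emph{Negatively regular} points are defined in the same way.

\begin{lemma}\label{l:regular}
\begin{itemize}
\item[(i)] Every point of $M\setminus\Lambda$ is positively or negatively regular.
\item[(ii)] If $x\in M$ is not positively regular, then its positive $f$-orbit does not accumulate at any point of $N$ lying in a level. The same holds in negative time.
\end{itemize}
\end{lemma}

\begin{proof}
There is nothing to prove for $x=p$. Let $\cO$ be the union of the $\phi$-orbits through $H\times\{0\}\times W_1$ in the plug containing $\cB$. By Lemma \ref{l:plug}(iv), $\cO\subset N$ and each of these orbits crosses $z=0$ once. So $\zeta(\phi_su)=s$, for $u\in H\times\{0\}\times W_1$, defines a continuous function on $\cO$. We have $\cB\subset\cO$ and $\zeta=z$ on $\cB$. The set $\cO$ is invariant under $G$ and $\psi$. The map $G$ preserves $\zeta$, while $\psi_1$ strictly increases it outside $\Lambda$.

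{\bf Case 1:} $x\in N\setminus\cO$. Then $f^nx=\psi_nx$ for all $n$. By Lemma \ref{l:plug}(iv), the $\phi$-orbit of $x$ lies in $A$ for at most one interval of time, which does not contain $0$. So $x$ is positively or negatively free. If it is not positively free, its positive $\phi$-orbit reaches $A$, and then $f^nx\to p$ as $n\to+\infty$. Negative time is symmetric.

{\bf Case 2:} $x\in\cO$. The sequence $\zeta(f^nx)$ is identically zero if $x\in\Lambda$, and strictly increasing otherwise. Suppose that $\zeta(f^mx)=c>0$ for some $m$. The set $\cB\cap\{z\ge c\}$ is compact in $N$, so $f$ increases $\zeta$ on it by at least a fixed amount. Since $\zeta\le\frac12$ on $\cB$, the positive orbit of $x$ visits $\cB$ only finitely often. Afterwards it is a $\psi_1$-orbit along which $\zeta\to\infty$. Hence $x$ is positively regular. In the same way, $x$ is negatively regular if $\zeta(f^mx)<0$ for some $m$. This proves (i).

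If $x$ is not positively regular, its positive orbit therefore stays in $\phi_{[\zeta(x),0]}(\overline H\times\{0\}\times W_1)$. This is a compact subset of $N_0$ on which $-1<z\le0$, so it misses the levels. This proves (ii), negative time again being symmetric.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:regular}(i) and Proposition \ref{p:separate}(i), for every $x\notin\Lambda$ the positive or the negative empirical measures of $x$ converge to $\delta_p$. By the ergodic theorem for $f$ and $f^{-1}$, every ergodic measure is thus carried by $\Lambda$. Statement (ii) now follows from Proposition \ref{p:zeros}(iii), and the entropy formula follows from the variational principle.

The same convergence shows that $p$ lies in the orbit closure of every point outside $\Lambda$. For points of $\Lambda$ this holds by Proposition \ref{p:zeros}(i).

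Let $(x,y)$ be two-sided asymptotic. If both points lie in $\Lambda$, then $x=y$ by Proposition \ref{p:zeros}(ii). Otherwise we may assume that $x\notin\Lambda$, and that $x$ is positively regular, the negative case being symmetric. By Proposition \ref{p:separate}(i), the positive orbit of $x$ accumulates at a point of $N$ lying in a level. The same is then true for $y$, so $y$ is positively regular by Lemma \ref{l:regular}(ii). For large $m$, the points $f^mx$ and $f^my$ are positively free and positively asymptotic for $\psi_1$. They are equal by Proposition \ref{p:separate}(ii).

So no proper pair is two-sided asymptotic, and $(M,f)$ is completely Li--Yorke chaotic by Lemma \ref{l:criterion}.
\end{proof}

\end{document}
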